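\documentclass[pra,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Stable vortex dipoles in the extended supersolid phase of dipolar Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically a vortex and an antivortex in an extended dipolar supersolid at zero temperature. Simulations found that such a pair annihilates quickly, and suggested that this is generic. We show that sufficiently distant pairs are stable. In the limit of weakly linked droplets we prove that an interstitial vortex is a strict local minimum of the energy. We also prove that a pair of any orientation and of size $d\ge10^3a$, with $a$ the lattice constant, stays on its two sites at all times, even though the droplets can move and exchange atoms. For arbitrary superfluid fraction, an asymptotic analysis relates the critical distance to the phase stiffness and the pinning barrier. For weak links we estimate it as $17a$ to $47a$, which exceeds the size of the simulated cell. Finally, we derive the coefficient of the logarithmic kinetic energy of a vortex. It differs from the superfluid density by response terms, which can account for its unexplained jump at the supersolid transition.
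\end{abstract}
\maketitle

\section{Introduction}

Two parallel vortices of opposite circulation form a vortex dipole. In a uniform superfluid each is carried by the flow of the other, and the pair travels without changing its size \cite{donnelly}. In a supersolid the vortices also feel the density modulation. The supersolid phase (SSP) has been realized with dipolar atoms \cite{exp19}, also with two-dimensional order \cite{norcia}, and vortices have been observed in it \cite{casotti}.

Ancilotto, Barranco, Pi and Reatto \cite{abpr} simulated vortices in an extended triangular array of $^{164}$Dy droplets. They found that a vortex sits at an interstitial site, and computed the barrier between sites. They also found that a dipole does not travel: its members hop toward each other and annihilate. They concluded that the dipole is an unstable excitation of the SSP, and that annihilation appears to be generic. Their cell was about nine lattice constants wide. In addition, they reported a jump of the vortex kinetic energy between the superfluid phase (SFP) and the SSP, which they left unexplained.

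Pinning has also been studied in rotating traps \cite{gallemi,poli}. There the droplet phases predict the vortex positions \cite{alana24}, and the creation and annihilation of pairs in a cluster of seven droplets \cite{alana26}. Yoo and Dorsey \cite{yoo} derived the logarithmic interaction and the mass of vortices from a continuum theory without pinning. These works do not decide the fate of a large dipole.

Closer to this question is the work on rigid lattices. The barrier and the depinning current of a vortex in a Josephson junction array are known numerically \cite{lat,depin}, and they suggest that distant pairs are pinned. Hudson and Ortner \cite{ho} proved that well separated screw dislocations, which are equivalent to vortices, have stable equilibria on the triangular lattice, \emph{provided} that a single one is stable. They verified this hypothesis for nearly piecewise quadratic bond energies, and their minimum distance is not explicit. Related results hold under structural assumptions on the bond energy \cite{adgp}. The Josephson energy is a delicate case, because all three bonds around the core have negative stiffness.

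Here we prove the stability of the single vortex for the Josephson energy. We then prove that dipoles beyond an explicit distance never annihilate, allowing for the motion of the droplets. Annihilation is therefore not generic in the extended SSP. These proofs concern the limit of weakly linked droplets. Away from it we use a long-wavelength expansion, which gives the critical distance and the kinetic energy of a vortex.

Section II introduces the two descriptions, and Sec.~III the phase response of the ground state. The single vortex is treated in Sec.~IV and the dipole in Sec.~V. Section VI summarizes the results and their limits.

\section{Method}

The atoms, of mass $m$, are polarized and trapped along $z$ and are free in the $x$-$y$ plane. The extended Gross-Pitaevskii equation (eGPE) \cite{wachtler} conserves
\begin{align}
E=\int d{\bf r}\,\Big[&\frac{\hbar^2}{2m}|\nabla\phi|^2+(V_t-\mu)|\phi|^2+\frac g2|\phi|^4\nonumber\\
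&+\frac25\gamma|\phi|^5+\frac12|\phi|^2\,V_{dd}*|\phi|^2\Big].
\label{egpe}
\end{align}
Here $V_t(z)$ is the trap and $\mu$ the chemical potential. The last three terms are the contact, Lee-Huang-Yang and dipolar energies. We measure $E$ from the ground state, which we take to be a stable triangular droplet crystal with lattice constant $a$.

At long wavelengths the state is described by a phase $\theta$ and a lattice strain $u_{ij}$ \cite{jpr,yoo}. Let $u$ be the trace of the strain and $\tilde u_{ij}$ its traceless part. By hexagonal and time-reversal symmetry, the static energy per unit area is
\begin{equation}
{\cal E}=\frac B2u^2+C\tilde u_{ij}^2+\frac{K+K_1u}{2}(\nabla\theta)^2+K_2\tilde u_{ij}\partial_i\theta\,\partial_j\theta
\label{hydro}
\end{equation}
to the order we need. The bulk and shear moduli $B$ and $C$ are taken at fixed $\mu$. The phase stiffness is $K=\hbar^2n_s/m$, where $n_s=f_sn$, $n$ is the areal density and $f_s$ the superfluid fraction.

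For $f_s\to0$, which we call the droplet limit, the SSP is an array of weakly linked condensates with phases $\theta_j$ \cite{ilz,alana26}. To first order in the overlap of neighboring droplets,
\begin{equation}
E=E_d(\xi)+\sum_{b}J_b(\xi)\big\{1-\cos[\theta_j-\theta_i-A_b(\xi)]\big\}.
\label{model}
\end{equation}
The sum runs over the bonds $b=(i,j)$. The symbol $\xi$ collects the populations, positions, momenta and internal modes of the droplets. In the perfect crystal $E_d=0$, $J_b=J$ and $A_b=0$, and $E$ reduces to
\begin{equation}
E_\theta=J\sum_b[1-\cos(\theta_j-\theta_i)].
\label{xy}
\end{equation}

We do not need the form of $E_d$. Put $\xi_b=\max(|J_b/J-1|,|A_b|)$. We express the stability of the crystal by the assumption
\begin{equation}
E_d\ge\Lambda\sum_b\xi_b^2\qquad\text{as long as }E_d\le\Lambda .
\label{stiff}
\end{equation}
The energy $\Lambda$ is set by the droplets and their repulsion, whereas $J$ is exponentially small. Hence $\epsilon\equiv2J/\Lambda\to0$ in the droplet limit.

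With $\sigma_b=|\sin[(\theta_j-\theta_i)/2]|$ and $\xi_b\le1$, a bond term of Eq.~(\ref{model}) is at least
\[
2J(1-\xi_b)\max(\sigma_b-\xi_b/2,0)^2\ge2J\sigma_b^2-4J\sigma_b\xi_b .
\]
Adding $\Lambda\xi_b^2$ and minimizing over $\xi_b$ gives
\begin{equation}
E\ge(1-\epsilon)E_\theta .
\label{compare}
\end{equation}
Our proof uses only two properties of the dynamics: it is continuous and it does not increase $E$. No simulation is involved, and the constants in the proofs are values of elementary functions.

\section{Ground-state response in the droplet limit}

A uniform phase gradient in Eq.~(\ref{xy}) gives $K=\sqrt3J$. We also need the response to a disturbance of one triangle of droplets. We set $a=1$ in all lattice calculations.

Place the origin at the center of the triangle, with one of its droplets on the positive $x$ axis. Number the shells of droplets outward. Shells $1,\dots,8$ have $3r^2=1,4,7,13,16,19,25,28$. In the sector between $0$ and $60^\circ$, shells 1 and 5 lie at polar angle $0$, and shells 2 and 7 at $60^\circ$. Shells 3, 4, 6 and 8 lie at $19.107^\circ$, $46.102^\circ$, $23.413^\circ$ and $40.893^\circ$. We label a bond by the shells it joins.

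A change $\chi_j$ of the phases gives bond variables $x_b=\chi_j-\chi_i$. We always require $\|x\|^2=\sum_bx_b^2<\infty$. Let $x_k$, $k=1,2,3$, be the values on the cyclically oriented 1-1 bonds. Then $\sum_kx_k=0$, and we put $S^2=\sum_kx_k^2$.

Each 1-1 bond is bypassed by two 1-2 bonds, whose variables can be written as $x_k/2\pm\delta_k$. A primed sum omits the 1-1 bonds and keeps only the parts $\pm\delta_k$ on the 1-2 bonds. Thus
\begin{equation}
\|x\|^2=\tfrac32S^2+{\sum_b}'x_b^2 .
\label{norm}
\end{equation}

For small phase differences Eq.~(\ref{xy}) is equivalent to a network of unit resistors. The resistances between sites at distance $1$, $\sqrt3$ and $2$ are \cite{resist}
\[
{\cal R}=\tfrac13,\qquad 2\nu-\tfrac23,\qquad \tfrac83-4\nu ,
\]
with $\nu=\sqrt3/\pi$. Let ${\bf a}_l$ be the site of shell 1 at polar angle $2\pi l/3$, and define
\[
p({\bf r})=-3\sum_{l=0}^2e^{2\pi il/3}\,{\cal R}({\bf r}-{\bf a}_l).
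\]
On the first three shells of the sector,
\begin{gather*}
p_1=1,\qquad p_2=(6\nu-3)e^{i\pi/3},\\
p_3=2-3\nu+i\sqrt3\,(5-9\nu).
\end{gather*}
The sum of $p({\bf r})-p({\bf r}')$ over the neighbors ${\bf r}'$ equals $6p({\bf r})$ on shell 1 and vanishes elsewhere.

Given $x$, let $w_b$ be the bond differences of ${\rm Re}(\tau p)$, with the complex number $\tau$ chosen so that $w_k=x_k$. Then $|\tau|^2=2S^2/9$. Summation by parts gives, for any phase change with bond variables $x'$,
\begin{equation}
\sum_bw_bx'_b=2\sum_kw_kx'_k .
\label{parts}
\end{equation}
Taking $x'=x$ and $x'=w$, and removing the contribution $3S^2/2$ as in Eq.~(\ref{norm}), we find
\begin{equation}
{\sum_b}'w_bx_b={\sum_b}'w_b^2=\tfrac12S^2 .
\label{half}
\end{equation}

By threefold symmetry, the share $f$ of each bond class in $\sum'w_b^2$ does not depend on $\tau$. For the classes 1-2, 1-3, 2-3 and 3-3 it is $4/3$ times
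\[
(\tfrac12-|p_2|)^2,\quad|1-p_3|^2,\quad|p_2-p_3|^2,\quad2({\rm Im}\,p_3)^2 ,
\]
respectively. The values are listed in Table~\ref{tab}.

\begin{table}[t]
\begin{tabular}{ccccc}
\hline\hline
bonds & number & $|\alpha_b|$ & $f$ & $c_b$\\
\hline
1-1 & 3 & $120^\circ$ & -- & --\\
1-2 & 6 & $60^\circ$ & 0.04917 & 0.337\\
1-3 & 6 & $18.3^\circ$ & 0.57605 & 0.89\\
2-3 & 6 & $41.7^\circ$ & 0.10294 & 0.65\\
3-3 & 3 & $36.6^\circ$ & 0.01158 & 0.65\\
all others & & $<27.81^\circ$ & 0.26026 & 0.81\\
\hline\hline
\end{tabular}
\caption{Bond classes around an interstitial site. The phase differences $\alpha_b$ of the trial vortex and the stiffness bounds $c_b$ are obtained in Sec.~IV.}
\label{tab}
\end{table}

Finally we bound the decay of $w$. A Fourier transform along a lattice row gives, for sites $\ell$ rows apart and offset by $X$ along the rows,
\[
\frac{\cal R}2=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,\frac{1-e^{ikX}t^{\ell}}{4s\sqrt{3+s^2}},
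\]
where $s=|\sin(k/2)|$ and
\[
t=\frac{\cos(k/2)}{1+s^2+s\sqrt{3+s^2}}\le e^{-s}.
\]
A difference along a bond produces a factor $1-e^{\pm ik}$ or $1-te^{\pm ik/2}$, of modulus at most $2s$. Using $|k|/\pi\le s\le|k|/2$, a second difference of ${\cal R}/2$ is less than $1/\ell^2$. A bond difference of $p$ consists of two such terms, each with a coefficient of modulus 6. One of the three row directions has $\ell\ge r-3$ for a bond at distance $r$. Hence, for $r>3$,
\begin{equation}
|w_b|\le5.7\,S/(r-3)^2 .
\label{decay}
\end{equation}

\section{Single vortex in the supersolid}

We first prove the following statement.

\emph{The energy $E_\theta$ has a stationary vortex at an interstitial site. Its bond phases $\bar\alpha_b$ satisfy}
\begin{equation}
\sum_b\cos\bar\alpha_b\;x_b^2\ge0.05\,\|x\|^2
\label{stab}
\end{equation}
\emph{for every phase change. The vortex is thus a strict local minimum, up to a global phase.}

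As in Ref.~\cite{ho}, we start from an approximate vortex and write the residual force as a small bond field. Our trial phase $\vartheta_j$ is the polar angle of site $j$, with one exception: on shell 3 we replace $19.107^\circ$ by $18.3^\circ$, and likewise on the symmetric sites.

The bond phases $\alpha_b$ of $\vartheta$ are given in Table~\ref{tab}. The next classes are 2-4, 3-4, 3-5 and 3-6, with six bonds each, and 4-4, with three. Their phases are $13.9^\circ$, $27.8^\circ$, $18.3^\circ$, $5.1^\circ$ and $27.8^\circ$. We call the 51 bonds named so far the inner bonds. Every other bond has its midpoint at a distance $r\ge\sqrt{61/12}$, and $|\alpha_b|\le1/r<25.5^\circ$.

The energy change about a trial state, in units of $J$, is
\begin{gather}
F=\sum_b\big[x_b\sin\alpha_b+\Phi_{\alpha_b}(x_b)\big],\label{F}\\
\Phi_\alpha(x)=x^2\int_0^1(1-v)\cos(\alpha+vx)\,dv .\nonumber
\end{gather}

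The linear term is fixed by the current imbalance $D_j=\sum_i\sin(\vartheta_i-\vartheta_j)$, summed over the neighbors of $j$. It is odd under the three mirror reflections, so it vanishes on the mirror lines. On shells 3, 4, 6 and 8 of the sector, the six sines add up to
\[
D=-0.00344,\quad0.00378,\quad-0.01751,\quad0.00158 .
\]
For a more distant site, with complex position $\zeta$,
\[
D={\rm Im}\sum_e(1+e/\zeta)^{1/2}(1+\bar e/\bar\zeta)^{-1/2},
\]
where $e$ runs over the six bond vectors. In the double binomial series, only powers that differ by a nonzero multiple of six contribute. Each conjugate pair of such terms has a coefficient of modulus at most $|\binom{1/2}6|+|\binom{-1/2}6|<1/4$. Therefore, for $r^2\ge31/3$,
\begin{equation}
|D|\le\frac{3/2}{(r^6-1)(1-r^{-2})}<\frac{1.7}{r^6}.
\label{tail}
\end{equation}

We now build a small bond field $y_b$ with the same divergence as $\sin\alpha_b$. In the sector between $-60^\circ$ and $60^\circ$, the $D_j$ add up to zero on each vertical column of sites. We take $y_b$ on the vertical bonds to be their partial sums, and repeat this in the two rotated sectors.

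The field $y$ vanishes on the 1-1 and 1-2 bonds. In the column of shell 3, $|y_b|<0.0038$ on two bonds and $|y_b|<0.0004$ on one. In the next column it is below $0.0166$, $0.0022$ and $0.0006$, on two bonds each. By Eq.~(\ref{tail}), the following column adds less than $1.5\times10^{-5}$ to $\|y\|^2$. Each further column, at abscissa $X>4$, has at most $2\sqrt3X$ bonds, with $|y_b|<1.22/X^5$. These columns add less than $2.5\times10^{-5}$. For the three sectors together,
\begin{equation}
\|y\|^2<1.9\times10^{-3},\qquad\sum_b|y_b|<0.3 .
\label{y}
\end{equation}
The linear term of Eq.~(\ref{F}) equals $\sum_by_bx_b$ for finitely supported $\chi$. Such $\chi$ are dense, and we extend $F$ by continuity.

We bound the nonlinear term on the region ${\cal W}$ defined by
\begin{equation}
|x_k|,\ |\delta_k|,\ |x_b|\le\eta\equiv\pi/9 ,
\label{W}
\end{equation}
where $b$ runs over all bonds other than 1-1 and 1-2. For use in Sec.~V, we allow the trial phases to be shifted by up to $\kappa=1/980$ on the inner bonds, and by up to $1/500$ elsewhere.

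Outside the classes 1-1 and 1-2, the concavity of the cosine gives
\[
\Phi_\alpha(x)\ge\frac{x^2}2\Big[\frac23\cos\alpha+\frac13\cos(|\alpha|+\eta)\Big].
\]
The bracket exceeds the value $c_b$ in Table~\ref{tab}.

A 1-1 bond and its two bypass bonds can be treated together. Let $h(\alpha)=-\cos\alpha-2\cos(\alpha/2)$ and $\alpha_0=2\pi/3$. Without the shifts, their three terms $\Phi$ add up exactly to
\begin{align*}
&h(\alpha_0+x_k)-h(\alpha_0)-h'(\alpha_0)x_k\\
&\qquad+2\cos\Big(\frac\pi3+\frac{x_k}2\Big)(1-\cos\delta_k).
\end{align*}
We have $h''(\alpha_0)=-1/4$, $h'''(\alpha_0)=-5\sqrt3/8$, and $h''''>0$ between $100^\circ$ and $140^\circ$. Also $\sum_kx_k^3\le\eta S^2/2$, because $\sum_kx_k=0$. The first line, summed over $k$, is therefore at least
\[
-\Big(\frac18+\frac{5\sqrt3\,\eta}{96}\Big)S^2\ge-0.1565\,S^2 .
\]
The second line is at least $\cos70^\circ(1-\eta^2/12)\delta_k^2\ge0.3385\,\delta_k^2$. Since $|\partial_\alpha\Phi|\le x^2/2$, the shifts cost at most $\kappa(\frac34S^2+\sum_k\delta_k^2)$. We conclude that on ${\cal W}$
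\begin{equation}
\sum_b\Phi_{\alpha_b}\ge Q(x)-0.1573\,S^2,\quad Q\equiv\frac12{\sum_b}'c_bx_b^2 .
\label{lower}
\end{equation}

The surrounding lattice outweighs the negative core term. To see this, apply the Cauchy-Schwarz inequality to Eq.~(\ref{half}), as in Thomson's principle for resistor networks:
\begin{equation}
\Big(\frac{S^2}2\Big)^2\le2Q\,{\sum_b}'\frac{w_b^2}{c_b}=Q\,S^2\sum\frac fc .
\label{thomson}
\end{equation}
Table~\ref{tab} gives $\sum f/c<1.2907$. Together with Eq.~(\ref{norm}), this yields
\begin{equation}
S\le2.2722\sqrt Q,\qquad\|x\|^2\le13.7\,Q .
\label{SQ}
\end{equation}

To finish the proof, minimize $F$ over those $\chi$ in ${\cal W}$ that are invariant under the rotations and odd under the reflections. They have $x_k=\delta_k=0$, so $F$ is convex and $F\ge0.325\|x\|^2-\|y\|\|x\|$. A minimizer exists, and $F\le0$ implies $\|x\|<0.135$. Every bond has three rotated copies, so $|x_b|<4.5^\circ$.

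The minimizer is thus an interior point, and by symmetry it is stationary under all variations. It has $\cos\bar\alpha_b=-1/2$ on the 1-1 bonds, $1/2$ on the 1-2 bonds, and $\cos\bar\alpha_b>c_b$ elsewhere. The left side of Eq.~(\ref{stab}) is then at least $2Q-S^2/4\ge0.7\,Q$, and Eq.~(\ref{SQ}) completes the proof.

Reference~\cite{abpr} found a second equilibrium midway between two droplets. For $E_\theta$, any stationary state with a bond phase equal to $\pi$ is unstable. Take for $\chi$ the resistor-network potential with unit drop across that bond, so that $\|x\|^2=3$. The four other sides of the two adjacent triangles have $x_b^2=1/4$, and their cosines cancel in pairs. The remaining bonds have $\sum x_b^2=1$. They carry current from one end of the bond to the other, so the phases of those with $x_b\ne0$ cannot all vanish. Hence $\sum_b\cos\alpha_b\,x_b^2<-1+0+1=0$.

We turn to the energy of the vortex at arbitrary $f_s$, using Eq.~(\ref{hydro}). Far from the core $|\nabla\theta|=1/r$. The stress proportional to $K_2$ is divergence-free for this flow, and radial force balance gives
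\begin{equation}
u=-\frac{K_1}{2(B+C)r^2}.
\label{dilation}
\end{equation}
The strain energy converges at large $r$. The energy within a radius $R$ therefore grows as $\pi K\ln R$, in agreement with Ref.~\cite{yoo}.

The quantity fitted in Ref.~\cite{abpr} is instead the in-plane \emph{kinetic} energy. To obtain it, multiply the in-plane gradient term of Eq.~(\ref{egpe}) by a parameter $\lambda$. In Eq.~(\ref{hydro}) the stiffness becomes $K=\lambda\hbar^2n_s(\lambda)/m$. The first term becomes $B[u-u_0(\lambda)]^2/2$, where $u_0$ is the equilibrium dilation and $u_0(1)=0$.

By the Hellmann-Feynman theorem, the cell-averaged kinetic energy density exceeds that of the ground state by
\[
\partial_\lambda{\cal E}\big|_{\lambda=1}=\frac{\partial_\lambda K}{2r^2}-B\,\frac{du_0}{d\lambda}\,u ,
\]
to leading order in $1/r$. Inserting Eq.~(\ref{dilation}) and integrating, we find $E_{kin}\simeq\pi(\hbar^2/m)\,n_{kin}\ln R$, with
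\begin{equation}
n_{kin}=n_s+\frac{\partial n_s}{\partial\lambda}+\frac B{B+C}\,\frac{du_0}{d\lambda}\,\frac{\partial n_s}{\partial u}.
\label{nkin}
\end{equation}
The partial derivatives are taken at fixed $\mu$, with $\lambda$ and $u$ as independent variables.

In the SFP the last two terms vanish and $n_{kin}=n$, as found in Ref.~\cite{abpr}. In the SSP the flow changes the density modulation by an amount of order $1/r^2$. The total energy is stationary under this change, but its kinetic part is not.

There is thus no reason for $n_{kin}$ to be continuous or to stay below $n$. Even at a continuous transition, $n_s$ would rise toward $n$ with a finite slope as increasing $\lambda$ melts the crystal, and then stay constant. The derivative in Eq.~(\ref{nkin}) would jump, like a specific heat. This explains how the fitted coefficient can reach $1.8$ times the average density at a scattering length of 95 Bohr radii \cite{abpr}, which no superfluid density could do. The comparison is qualitative, because that fit refers to the plane $z=0$ while Eq.~(\ref{nkin}) is integrated over $z$.

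\section{Vortex dipole in the supersolid}

Choose two interstitial sites at distance $d$, and imprint the phase $\theta^0=\vartheta^{(1)}-\vartheta^{(2)}$ built from trial vortices centered on them. Its energy $E_0=E_\theta(\theta^0)\simeq2\pi K\ln(d/a)$ is finite. We now measure $x$ from $\theta^0$. The quantities $S^2$, $Q$ and ${\cal W}$ include both cores, each oriented along its own circulation.

No bond phase reaches $\pi$ in ${\cal W}$. Every state in ${\cal W}$ therefore has a vortex on the first site, an antivortex on the second, and no other vorticity. Our main result is the following.

\emph{Let $d\ge10^3a$, in any direction. Then:}

\emph{(i) On the boundary of ${\cal W}$, $E_\theta>E_0+4\times10^{-4}J$.}

\emph{(ii) $E_\theta$ has a local minimum inside ${\cal W}$, which is a static vortex dipole.}

\emph{(iii) Let the droplets be mobile, as in Eqs.~(\ref{model}) and (\ref{stiff}), with $\epsilon E_0\le10^{-4}J$. Every motion that starts in ${\cal W}$ with $E\le E_0+2\times10^{-4}J$ stays in ${\cal W}$ at all times.}

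In particular, the pair imprinted on the crystal at rest neither hops nor annihilates. For any given $d$, the condition on $\epsilon$ holds when the links are weak enough.

To prove (i), write the bond phases as $\alpha=\alpha^{(1)}+\alpha^{(2)}$. Each vortex shifts the phases around the other by no more than we allowed in Sec.~IV, so Eq.~(\ref{lower}) holds. The linear term of $F$ is $\sum_b(y_b+M_b)x_b$, where $y=y^{(1)}+y^{(2)}$ and
\[
M=-(1-\cos\alpha^{(1)})\sin\alpha^{(2)}-(1-\cos\alpha^{(2)})\sin\alpha^{(1)} .
\]
The field $M$ carries the attraction between the vortices.

To bound $M$, assign to each bond the rhombus formed by its ends and the two adjacent interstitial sites. Comparing areas shows that at most $2\sqrt3\pi(r+\frac12)^2$ bond midpoints lie within a radius $r$. Summation by parts then bounds $\sum r^{-4}$ by $3.7$ outside the inner bonds, and by $0.057$ for $r>20$. The inner bonds contribute less than $8.91$ to $\sum(1-\cos\alpha^{(1)})^2$, so
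\[
\sum_b(1-\cos\alpha_b^{(1)})^2<8.91+3.7/4<3.14^2 .
\]

Consider the half plane nearer to vortex 1. For $r\le20$ we have $|\alpha^{(2)}|\le\kappa$. The two terms of $M$ then have norms below $3.14\,\kappa$ and $4\times10^{-5}$. For $r>20$ we have $|M_b|\le2/(r^2d)$. Adding the other half plane,
\begin{equation}
\|M\|^2<2\,(0.00325^2+2.3\times10^{-7})<0.0047^2 .
\label{M}
\end{equation}

We absorb $y$ by completing the square. Put $\tilde x_b=x_b+y_b/c_b$ and $q^2=Q(\tilde x)$. Equations (\ref{y}) and (\ref{lower}) give
\begin{equation}
F\ge q^2-0.1573\,S^2-0.0024-\|M\|\,\|x\| .
\label{Fq}
\end{equation}

Next we repeat the step (\ref{thomson}) with $\tilde x$ and $w=w^{(1)}+w^{(2)}$. For one vortex, replacing $x$ by $\tilde x$ leaves Eq.~(\ref{half}) unchanged. The reason is that $y/c$ is invariant under the threefold rotation, while the three rotated copies of $w$ add up to zero.

For two vortices there are also small overlaps. By Eq.~(\ref{decay}), $|w^{(1)}|<6\times10^{-6}S$ on the inner bonds of vortex 2, and conversely. Only these bonds enter the overlap of $w^{(1)}$ with $w^{(2)}$, because of Eq.~(\ref{parts}) and because $c_b$ is constant elsewhere. The resulting relative change of the coefficient $2.2722$ is below $3\times10^{-4}$.

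Beyond a distance 500 from its own center, each $w$ is below $3\times10^{-5}S$, and each $y$ has norm below $10^{-8}$. With Eq.~(\ref{y}), this gives $|\sum'w_by_b/c_b|<5\times10^{-5}S$. Hence
\begin{equation}
S\le2.273\,q+10^{-4}.
\label{Sq}
\end{equation}

On the boundary of ${\cal W}$, one of the inequalities (\ref{W}) is an equality. If $|x_k|=\eta$, then $S\ge\sqrt{3/2}\,\eta$, and Eq.~(\ref{Sq}) gives $q>0.188$. Otherwise the corresponding term of $Q(\tilde x)$ alone gives $q>0.19$. In both cases $S^2\le5.17\,q^2$, and Eqs.~(\ref{norm}) and (\ref{y}) give $\|x\|\le3.71\,q+0.08$. Equation (\ref{Fq}) becomes
\[
F\ge0.186\,q^2-0.0024-0.0047\,(3.71\,q+0.08).
\]
The right side increases for $q\ge0.188$, and exceeds $5\times10^{-4}$ at $q=0.188$. This proves (i).

The region ${\cal W}$ is closed and convex. On it $F$ is coercive, and all but finitely many of its bond terms are convex, so $F$ attains its minimum. Since $F(0)=0$, statement (i) places the minimum in the interior. This proves (ii).

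For (iii), note that $E_d\le E<\Lambda$ throughout the motion, so Eq.~(\ref{compare}) applies. To reach the boundary of ${\cal W}$ the system would need
\[
E>(1-\epsilon)(E_0+4\times10^{-4}J)>E_0+2\times10^{-4}J ,
\]
which is more than it has. This completes the proof.

Equation (\ref{stab}) also settles the case of more vortices. The theorem of Ref.~\cite{ho} concerns an even, periodic, four times continuously differentiable bond energy on the triangular lattice. It assumes a single defect whose Hessian is bounded below by a positive multiple of $\|x\|^2$. It then provides, for each $N$, a length $L_0(N)$ such that any $N$ defects of either sign, at mutual distances of at least $L_0(N)$, have an equilibrium that is stable in the same sense. Equation (\ref{stab}) verifies the assumption. Thus $E_\theta$ supports stable frozen arrangements of any finite number of vortices and antivortices.

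The distance $10^3a$ is sufficient but not optimal. We estimate the true threshold by an asymptotic argument, which applies at any $f_s$ but is not a proof. Let $V({\bf X})$ be the energy of an isolated vortex at position ${\bf X}$ relative to the lattice. We assume a barrier $\Delta>0$, as computed in Ref.~\cite{abpr}.

At large $d$ the vortices attract each other with a force $P=2\pi K/d$, which they pass on to the crystal. The two forces cancel, so the crystal does not accelerate. By Eq.~(\ref{hydro}) it yields by
\[
\frac P{2\pi}\Big(\frac1C+\frac1{B+C}\Big)\ln\frac da ,
\]
which tends to zero as $d$ grows. Up to a constant and terms of order $d^{-2}\ln d$, the energy is therefore
\begin{equation}
E=V({\bf X}_1)+V({\bf X}_2)+2\pi K\ln\frac{|{\bf X}_1-{\bf X}_2|}a .
\end{equation}
Each well survives until $P$ reaches its depinning force $P_c$. The critical distance is $d_c=2\pi K/P_c$.

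To evaluate it we keep the lowest harmonics of $V$. With the origin at a droplet and a lattice row along $X$,
\[
V=2\Delta\Big[\cos2\beta+2\cos\beta\,\cos\frac{2\pi X}a\Big],\quad\beta=\frac{2\pi Y}{\sqrt3a}.
\]
The interstitial site is at $X=0$, $\beta=2\pi/3$. For a vortex pulled toward the saddle point, the restoring force is largest at $\cos\beta=-(1+\sqrt{33})/8$, and $P_c=5.35\,\Delta/a$. A vortex pulled toward a droplet escapes sideways at $\beta=\pi/2$, where $P_c=14.5\,\Delta/a$. For these two directions,
\begin{equation}
\frac{d_c}a\simeq1.17\,\frac{\hbar^2n_s}{m\Delta}\qquad\text{and}\qquad\frac{d_c}a\simeq0.43\,\frac{\hbar^2n_s}{m\Delta}.
\label{dc}
\end{equation}

In the droplet limit $K=\sqrt3J$, and the barrier of a triangular Josephson array is $\Delta\simeq0.043J$ \cite{lat}. Then $d_c\simeq47a$ and $17a$, independently of $J$. The pair followed in Ref.~\cite{abpr} had $d=4a$. By Eq.~(\ref{dc}) it is below both thresholds whenever $\Delta<0.1K$, which is four times the droplet-limit value. Its annihilation is thus consistent with the stability of larger pairs.

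The droplet limit also shows why a collapsing pair does not travel. As $J\to0$ the phases become slow, and the positions and shapes of the droplets follow adiabatically. To leading order, $E_d$ becomes a quadratic form $\frac12\sum U_{ij}\,\delta N_i\,\delta N_j$ in the population changes, and
\begin{equation}
\hbar^2\ddot\theta_i=-\sum_jU_{ij}\,\frac{\partial E_\theta}{\partial\theta_j}.
\label{wave}
\end{equation}
This equation is invariant under $\theta\to-\theta$. It is the particle-hole symmetry known to remove the Magnus force in junction arrays \cite{sonin}.

A pair released from rest therefore follows the same path when its two circulations are exchanged. The translation of a dipole in the SFP reverses under this exchange, so it is absent from Eq.~(\ref{wave}). Moreover, at fixed $U_{ij}$ the coupling $J$ only sets the unit of time. A pair that annihilates does so in a time proportional to $f_s^{-1/2}$.

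\section{Summary}

The rapid annihilation of vortex dipoles seen in simulations is not generic in an extended dipolar supersolid. In the droplet limit we have proved that the interstitial vortex is stable, and that a dipole of size $d\ge10^3a$ stays on its sites at all times, including when the droplets can move. We have also obtained the logarithmic kinetic energy of a vortex at arbitrary superfluid fraction. Its coefficient, Eq.~(\ref{nkin}), contains response terms that are absent in the superfluid, and it should not be identified with the stiffness that governs the vortex interaction.

The proofs start from the droplet energy (\ref{model}) and the stability of the crystal, Eq.~(\ref{stiff}). We have not derived these rigorously from the eGPE, and our sufficient condition on $\epsilon$ requires much weaker links than those of Ref.~\cite{abpr}. At larger superfluid fraction, the stability of distant pairs rests on the asymptotic argument of Sec.~V. The thresholds (\ref{dc}) are estimates, and we have not proved that every smaller pair annihilates. They can be tested by eGPE simulations in cells about a hundred droplets wide, with $n_s$ and $\Delta$ computed beforehand in a small cell.

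\end{document}
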